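# A short proof of the discrete uniformization theorem for polyhedral surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Luo, Rao and Zhao proved a uniformization theorem for polyhedral surfaces, compact or not. Their proof depends on Pogorelov's rigidity theorem for general convex surfaces and on the He–Schramm theorem on circle domains. We prove the full theorem without either. Uniqueness follows from one maximum principle, which reduces to an identity for two convex plane curves. Existence follows from Rivin's theorem on finite polyhedra and one length–area estimate.

## 1. Introduction

### Definitions

Surfaces are connected. A *marked hyperbolic surface* is a surface $S$ with a nonempty closed discrete set $V$ of *vertices* and a hyperbolic metric on $S\setminus V$. An *isomorphism* is a homeomorphism of pairs that is an isometry off the vertices. We regard $\mathbb H^2,\mathbb E^2,\mathbb S^2$ as the domains $\mathbb D,\mathbb C,\hat{\mathbb C}$ in $\partial\mathbb H^3$.

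A *polyhedral surface* $(S,V,d)$ is a locally finite isometric gluing of triangles from one of these three geometries, with vertex set $V$, that satisfies the Delaunay condition. An *empty disk* is an open round disk isometrically immersed in $S\setminus V$. The condition says that each triangle is inscribed in a compact disk (of radius $<\pi/2$ in $\mathbb S^2$), and that its map to $S$ extends continuously to this disk, making the interior an empty disk.

Each triangle, minus its vertices, is the projection of the ideal triangle of $\mathbb H^3$ with the same vertices. In the three geometries we project, respectively, along the geodesics perpendicular to the plane over $\partial\mathbb D$, issuing from $\infty$, or issuing from the centre of the ball. This defines a hyperbolic metric $d^*$ on $S\setminus V$, and so a marked hyperbolic surface.

Let $X\subsetneq\hat{\mathbb C}$ be closed, with at least three points, and let $C(X)\subset\mathbb H^3$ be its convex hull. The *dome* $\partial C(X)$ is its boundary with the path metric. If $C(X)$ is *flat*, meaning two-dimensional, the dome is its double. For $\Omega\in\{\mathbb D,\mathbb C,\hat{\mathbb C}\}$ and a nonempty closed discrete $V\subset\Omega$, put
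$$X=V\cup(\hat{\mathbb C}\setminus\Omega),\qquad D(\Omega,V)=\partial C(X)\cup V .$$
We always require $|X|\ge3$.

A *standard model* is a complete surface of constant curvature $-1$, $0$ or $1$ with a nonempty closed discrete subset. Thus it is a quotient $(\Omega,V)/\Gamma$, and $|X|\geq3$ excludes exactly the exceptional cases of [LLRZ]. Its marked hyperbolic surface is $D(\Omega,V)/\Gamma$. (In [LLRZ] this structure is transported to $\Omega/\Gamma$ by an equivariant homeomorphism, which does not change its isomorphism class.)

Two polyhedral surfaces or standard models are *discrete conformal* if their marked hyperbolic surfaces are isomorphic.

**Theorem 1** ([LLRZ, Theorem 1.1]). *A polyhedral surface is discrete conformal to a standard model in each of these cases:*

*(i) its background metric is hyperbolic;*

*(ii) it is Euclidean, and the empty disks have uniformly bounded diameters;*

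*(iii) it is spherical, and the diameters of the empty disks are uniformly bounded away from $\pi$.*

*The bounds in (ii) and (iii) cannot be omitted. Moreover:*

*(iv) two standard models are discrete conformal if and only if they are related by a Möbius transformation.*

### Previous work

The sphere is due to Rivin [R]. Closed surfaces with Euclidean or hyperbolic background are treated in [F, GLSW, GGLSW]. The only proof of Theorem 1 that I know is that of [LLRZ]. It shows that $d^*$ is complete and then applies three other papers.

- Existence comes from Luo and Wu [LW]. They use the He–Schramm theorem, Schlenker's realization theorem, transboundary extremal length and Reshetnyak's conformal structures.
- Uniqueness comes from Luo, Luo and Rao [LLR] for the plane, and from Zhao [Z] for the disk. (The disk case is also credited in [LLRZ] to Luo and Luo.) Both papers use the Pogorelov map, the Tabor–Tabor extension theorem and Pogorelov's rigidity theorem.

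### What is new

The contribution of this paper is a direct proof of each of the following statements.

**Theorem 2.** *Every isomorphism $D(\Omega_1,V_1)\to D(\Omega_2,V_2)$ is induced by a unique Möbius transformation taking $(\Omega_1,V_1)$ to $(\Omega_2,V_2)$.*

**Theorem 3.** *Let $S$ be a plane or a sphere with a locally finite triangulation with vertex set $V$. Give $S\setminus V$ a complete hyperbolic metric in which the triangles are ideal. Then $(S,V)$ is isomorphic to some $D(\Omega,V')$.*

These replace [LW], [LLR] and [Z], which prove more than Theorem 1 needs. We also reduce completeness to three inequalities and use one example for both sharpness claims.

Apart from textbook material, we import two results, both also used in [LLRZ].

- **Thurston** [EM]. Every dome is a complete hyperbolic surface. This is already needed to state Theorem 1.
- **Rivin** [R]. Every complete finite-area hyperbolic metric on a punctured sphere is isometric to the dome of a finite set.

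Several ideas are borrowed. Lemma 4 is Liberman's classical lemma. Comparing distance functions on isometric convex surfaces goes back to Aleksandrov and Sen'kin. Maximum principles for a fixed triangulation appear in [LSW, DW]. Section 4.1 imitates Ahlfors's proof of the Schwarz lemma, and Lemma 8 was suggested by the topological proofs of Bernstein's theorem on saddle graphs. The exhaustion in §5 imitates maximal circle packings. The area bound (4) is a form of [LW, Theorem 4.1], and the example in §6 is essentially the Euclidean example of [LLRZ]. Everything we use from this list is proved below.

## 2. Domes and linear functions

Write $C=C(X)$ and orient the dome by its outer side. We use two standard facts of convexity (see [EM]).

**(D1)** In the Klein model, $C\cup X$ is the Euclidean convex hull of $X$. So $\partial C\cup X$ is homeomorphic to $\hat{\mathbb C}$ by a map fixing $X$, and $D(\Omega,V)$ is homeomorphic to $\Omega$. By Carathéodory's theorem, each point of the dome lies in the relative interior of a *cell*: a line or ideal triangle of $\mathbb H^3$ contained in the dome, with vertices in $X$. All points in the relative interior of a cell have the same support planes.

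**(D2)** The nearest-point retraction $r:\mathbb H^3\setminus C\to\partial C$ does not increase lengths. At infinity it gives a continuous surjection $\hat{\mathbb C}\to\partial C\cup X$ that fixes $X$, sends the rest to $\partial C$, and has points or arcs as fibres. Conversely, a path in the dome can be pushed off $C$ with arbitrarily small increase of length. (Dilate the Klein model about an interior point of $C$; the flat case is clear.)

**Linear functions.** View $\mathbb H^3$ as the hyperboloid in $\mathbb R^{3,1}$. A *linear function* is $A(y)=-\langle a,y\rangle$ with $a\in\mathbb R^{3,1}$. Put $\kappa(A)=-\langle a,a\rangle/4$. In any upper half-space chart $(z,t)$,
$$A=\frac{\alpha(|z|^2+t^2)-2\operatorname{Re}(\bar\beta z)+\gamma}{t},\qquad \kappa(A)=\alpha\gamma-|\beta|^2 .$$
When $\alpha=1$ this reads
$$tA=|z-\beta|^2+t^2+\kappa(A).\tag{1}$$

An *outer normal* at $y\in\partial C$ is a unit vector $\nu\perp y$ with $\langle\nu,\cdot\rangle\le0$ on $C$. Call $y$ *$A$-visible* if $A(\nu)<0$ for some outer normal at $y$. This says that a support plane at $y$ separates $a$ from $C$. If $tA=|z-p|^2+t^2$ with $p\in X$, then $a$ is a null vector representing $p$, and no point is $A$-visible.

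**Cusp charts.** Let $v$ be isolated in $X$, and take a chart with $v=\infty$. Let $K\subset\mathbb C$ be the compact Euclidean convex hull of $X\setminus\{v\}$. Above height $\operatorname{diam}K$, the set $C$ coincides with $K\times(0,\infty)$. There the dome is parametrized by $(k(s),t)$, where $k$ runs round $\partial K$ at unit speed; a segment is traversed twice. Its metric is $(ds^2+dt^2)/t^2$.

For $A$ as in (1), the point $(k(s),t)$ is $A$-visible exactly when a support line at $k(s)$ has $\beta$ strictly on its outer side.

## 3. The maximum principle

Inequalities for second derivatives are meant distributionally. A function with $f''\le f$ on an interval lies above the solution of $u''=u$ with the same end values. So it is positive if it is positive at both ends. Also, if $f\ge0$, it vanishes near each interior zero.

**Lemma 4.** *Along a geodesic of the dome with no $A$-visible point, $A''\le A$. If $C$ is not flat, then along a geodesic consisting of $A$-visible points, $A''\ge A$.*

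*Proof.* Suppose $C$ is not flat. Let $c$ be a unit-speed minimizing segment of the dome, each of whose points has an outer normal with $A(\nu)\ge0$. Take a test function $\eta\ge0$ and a small $\tau\geq0$. Since $\langle\nu,c-\tau\eta a\rangle=\tau\eta A(\nu)\ge0$, the curve $c-\tau\eta a$, rescaled to the hyperboloid, avoids the interior of $C$. By (D2) it is no shorter than $c$.

The variation field is $Y=\eta(Ac-a)$, so
$$0\le\int\langle c',Y'\rangle=\int(\eta'A'+\eta A).$$
This is $A''\le A$. Applying it to $-A$ gives the second statement.

If $C$ is flat, a geodesic of the double is a billiard path or part of a boundary line. At a bounce the velocity changes by a negative multiple of an outer normal, so $A'$ cannot jump up. Elsewhere $A''=A$. ∎

**Lemma 5.** *Let $k_1,k_2$ be unit-speed parametrizations of the boundaries of compact convex sets $K_1,K_2\subset\mathbb C$ of the same positive perimeter. If $0\in K_1$, then $|k_1(s)|\le|k_2(s)|$ for some $s$.*

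*Proof.* Suppose $|k_1|>|k_2|$ everywhere. Translate $K_2$ so that its point nearest to $0$ becomes $0$; this does not increase $|k_2|$. Then replace both sets by their $\varepsilon$-neighbourhoods. The perimeters stay equal, and the strict inequality survives for small $\varepsilon$. After reflections, both curves run counterclockwise.

Now $0$ is interior to both sets, and $k_j'=e^{i\phi_j}$, where $\phi_j$ is Lipschitz and nondecreasing with total increase $2\pi$. Put $z_j=k_je^{-i\phi_j}$. Then $\operatorname{Im}z_j<0$ and $z_j'=1-i\phi_j'z_j$. So $w=z_1-\bar z_2$ stays in the lower half-plane, and $w'=-i(\phi_1'z_1+\phi_2'\bar z_2)$. Hence
$$(\phi_1-\phi_2+2\arg w)'=-(\phi_1'+\phi_2')\operatorname{Re}\frac{z_1+\bar z_2}{z_1-\bar z_2}=-(\phi_1'+\phi_2')\,\frac{|k_1|^2-|k_2|^2}{|w|^2}.$$
Over a period, the left side has integral zero and the right side has negative integral. ∎

From here to the end of §4, $F_i:(S,V)\to D(\Omega_i,V_i)$ are isomorphisms for $i=1,2$. Write $\Sigma=S\setminus V$ and $C_i=C(X_i)$. We regard linear functions $A$ and $B$ as functions on $\Sigma$ through $F_1$ and $F_2$ respectively.

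At a vertex $v$, scale the two cusp charts so that $K_1$ and $K_2$ have equal perimeter. An isometry of cusps preserves the closed horocycles and the geodesics perpendicular to them. So there are coordinates on $\Sigma$ near $v$ in which
$$F_i(s,t)=(k_i(s),t)\qquad(i=1,2,\ t\text{ large}).\tag{2}$$
There $A=\alpha t+O(1/t)$, and we say that $A>0$ at $v$ if $\alpha>0$. Then $B/A$ extends continuously to the open set $\{A>0\}\subset S$.

**Lemma 6 (maximum principle).** *Let $A>0$ on an open set $U\subset S$. Suppose $B/A$ attains a maximum $m>0$ over $U$, on the set $M$. Suppose that $M\cup\{x\}$ is compact for some $x\in\Sigma$ (for example, that $M$ is compact). If $m^2\kappa(A)<\kappa(B)$, then $U$ contains an $A$-visible point.*

*Proof.* Suppose it does not. Replacing $A$ by $mA$, assume $m=1$.

We first show that $M$ contains a vertex. Let $y\in M\cap\Sigma$, and take a cell of the second dome with $y$ in its relative interior. At least two rays lead from $y$ to ideal vertices of the cell. Choose one, avoiding $x$ if $x\notin M$, and prolong it slightly backwards.

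Along this geodesic $B''=B$. So near each point of $M$ on it, $f=A-B\ge0$ satisfies $f''\le f$ by Lemma 4, and therefore vanishes. Thus $M$ is open and closed in the ray, and contains it. By compactness the ray ends at a vertex $v\in M$.

Use (2) at $v$. The functions $A$ and $B$ have the same coefficient $\alpha$, which we may scale to $1$. After translating both charts, (1) gives
$$0\le t(A-B)=|k_1(s)|^2-|k_2(s)|^2+\kappa(A)-\kappa(B).$$
So $|k_1|>|k_2|$ everywhere. No point near $v$ is $A$-visible, so $0\in K_1$. This contradicts Lemma 5. ∎

## 4. Proof of Theorem 2

An isometry of $\mathbb H^3$ that induces the identity on a dome preserves orientation and fixes three non-collinear points. This gives uniqueness.

If $S$ is a sphere, send one vertex to $\infty$ in both domes and delete it. By symmetry, two cases remain: $\Omega_1=\mathbb D$, and $\Omega_1=\Omega_2=\mathbb C$.

### 4.1. The disk

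Let $\Omega_1=\mathbb D$, so that $\Omega_2$ is $\mathbb D$ or $\mathbb C$. The functions
$$H_R=\frac{R^2-|z|^2-t^2}{Rt}$$
have $\kappa=-1$. Take $A=H_R$ with $R>1$, and $B=H_{R'}$ with $\{|z|\le R'\}\subset\Omega_2$.

The first dome lies in the closed unit half-ball, so $A>0$ on $S$. Each of its support planes is the hemisphere over a disk $\{|z-b|<\rho\}\subset\mathbb D$, and on it
$$A(\nu)=\frac{R^2-|b|^2+\rho^2}{R\rho}>0 .$$
So no point is $A$-visible. Also $B<0$ outside a compact subset of $S$. If $B/A$ exceeded $1$, it would attain a maximum $m>1$ on a compact set, contradicting Lemma 6. Hence
$$H_{R'}\circ F_2\le H_R\circ F_1 .$$
Letting $R'\to\infty$ excludes $\Omega_2=\mathbb C$. Letting $R,R'\to1$ and using symmetry gives $H_1\circ F_1=H_1\circ F_2$.

Describe a point of $\mathbb H^3$ by its foot $\xi$ on the plane $P$ over $\partial\mathbb D$ and its signed distance $h$ from $P$. The metric is $dh^2+\cosh^2h\,|d\xi|^2$, and $H_1=2\sinh h$. So $F_i=(\xi_i,h)$ with the same $h$ for $i=1,2$.

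In the Klein model with $P$ equatorial, $D(\mathbb D,V_i)$ is the graph of a concave function over $P$. Hence $\xi_i$ is a locally bi-Lipschitz homeomorphism from $\Sigma$ onto $P$ minus a discrete set. By the formula for the metric, $\xi_2\xi_1^{-1}$ preserves lengths. It is therefore the restriction of an isometry of $P$. The extension $g$ of this isometry that preserves $h$ satisfies $F_2=gF_1$.

### 4.2. The plane

We first show that visible sets are convex.

**Lemma 7.** *Suppose $C$ is not flat, $A>0$ on $C$, and $\kappa(A)<0$. Then any two $A$-visible points are joined by a geodesic of the dome consisting of $A$-visible points.*

*Proof.* The plane $P=\{A=0\}$ misses $C$. The perpendicular from $y\in C$ to $P$ consists of positive multiples of vectors $y+\tau a$ with $\tau\ge0$. If $y$ is visible, this perpendicular leaves $C$ at once.

Given visible points $y_1,y_2$, go from $y_1$ perpendicularly to $P$, then along the projection of $[y_1,y_2]$ to $P$, then perpendicularly to $y_2$. Each interior point $y'$ of this path lies outside $C$ and is a positive multiple of some $y+\tau a$ with $y\in C$ and $\tau>0$. The outer normal $\nu$ at $r(y')$ pointing towards $y'$ has $\langle\nu,y'\rangle>0\ge\langle\nu,y\rangle$. So $\langle\nu,a\rangle>0$, and $r$ maps our path to a path of visible points.

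Lift this path to the universal cover $\mathbb H^2$ of the dome, and consider the geodesic segment with the same ends. Suppose the segment contains an invisible point. By (D1), that point lies in a line or open ideal triangle of invisible points. The components of the complement of this line or triangle are convex, so the two ends lie in different components. The lifted path then contains an invisible point, a contradiction. ∎

Now let $\Omega_1=\Omega_2=\mathbb C$. Then $S$ is a plane and each $X_i$ is countable. After a reflection, $F_2F_1^{-1}$ preserves orientation.

Fix a vertex $v$ and use (2), with orientation-preserving charts and both curves counterclockwise. Let $p_i\in K_i$ be the position in these charts of the one point of $X_i\setminus V_i$. Let $\theta_i(s)\in[0,\pi]$ be the exterior angle of $k_i$ at $s$.

**Lemma 8.** *If $k_2(s)\ne p_2$, then $\theta_2(s)\le\theta_1(s)$.*

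*Proof.* Suppose this fails at $s=0$. We construct $A$ and $B$ for which $A/B$ is larger somewhere inside a loop than anywhere on it, and then contradict Lemma 6.

*Step 1: the functions.* Move the two charts so that $k_i(0)=0$ and the tangent cone of $K_i$ at $0$ is $\{|\arg z|\le\omega_i\}$, where $0\le\omega_2<\omega_1\le\pi/2$. Then $\operatorname{Re}z\ge0$ on both hulls. Also $p_2\neq0$, and $\varphi=\arg p_2$ satisfies $|\varphi|\le\omega_2$. As $s\to0^\pm$,
$$|k_1(s)-p_2|^2-|k_2(s)-p_2|^2=2|p_2||s|\bigl(\cos(\omega_2\pm\varphi)-\cos(\omega_1\pm\varphi)\bigr)+o(s),$$
and the bracket is positive for both signs.

Rotate $p_2$ slightly about $0$ to a point $q\notin X_1$, keeping $|\arg q|<\omega_1$. Put
$$A=\frac{|z-q|^2+t^2}{t},\qquad B=\frac{|z-p_2|^2+t^2}{t}.$$
Both are positive on $S$ and have $\kappa=0$. No point is $B$-visible.

Take $x=(0,t_0)$ in the range of (2), and a short arc $\sigma=\{(s,t_0):|s|\le s_0\}$. If the rotation and $s_0$ are small, then:

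- $A-B\ge\mu|s|$ on $\sigma$, for some $\mu>0$;
- $q$ lies strictly on the inner side of every support line at $k_1(s)$ with $|s|\le s_0$, because it is interior to the tangent cone at $0$.

Choose $\lambda>1$ with $A>\lambda^2B$ at both ends of $\sigma$. Now perturb:
$$\tilde A=A-2\varepsilon\,\frac{\operatorname{Re}z}{t},\qquad \tilde B=B-2\delta\,\frac{\operatorname{Re}z}{t}.$$
Since $q\notin X_1$, we have $\tilde A/A\to1$ uniformly on $C_1$ as $\varepsilon\to0$. Fix $\varepsilon>0$ so small that $\inf_{C_1}\tilde A/A>1/\lambda$, that $\tilde A>B$ on $\sigma\setminus\{x\}$, and that no point of $\sigma$ is $\tilde A$-visible. We have $\kappa(\tilde A)=|q|^2-|q+\varepsilon|^2<0$. Fix $\delta>0$ so small that $\kappa(\tilde A)<\kappa(\tilde B)$.

Note that $\tilde B\le B$ on $\Sigma$, and that $\tilde A=\tilde B=B$ on the ray $s=0$. The polynomial $t\tilde B$ is negative at $(p_2,0)$, so $\tilde B<0$ outside a compact subset of $S$.

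*Step 2: the loop.* Let
$$O=\{B/\tilde A>1/\lambda\}\setminus\sigma ,$$
an open subset of $S$. Let $U_+$ and $U_-$ be its components containing the parts of the ray $s=0$ above and below $x$. We claim that $U_+=U_-$.

The function $\tilde B/\tilde A$ equals $1$ at $x$ and at some points of $U_\pm$. It is less than $1$ on $\partial U_\pm\setminus\{x\}$, and negative outside a compact set. So it attains a maximum $m\ge1$ over $U_\pm$, on a set $M$ with $M\cup\{x\}$ compact. Since $m^2\kappa(\tilde A)\le\kappa(\tilde A)<\kappa(\tilde B)$, Lemma 6 gives $\tilde A$-visible points $y_\pm\in U_\pm$.

As $\omega_1>0$, the hull $C_1$ is not flat. By Lemma 7, a geodesic of $\tilde A$-visible points joins $y_+$ to $y_-$, and it misses $\sigma$. Along it, $f=\lambda B-\tilde A$ satisfies $f''\le f$ by Lemma 4 and is positive at both ends. So $f>0$, the geodesic lies in $O$, and the claim follows.

Close up a path in $O$ by a short piece of the ray $s=0$. We obtain a loop $J$ that meets $\sigma$ only at $x$, where it crosses transversally. On $J$ we have $A/B<\lambda^2$.

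*Step 3: the contradiction.* The winding numbers of $J$ about the two ends of $\sigma$ differ by one. So one end lies in a relatively compact component $U$ of $S\setminus J$. At that end, $A/B>\lambda^2$.

For small $\eta>0$, the function $(A+\eta/t)/B$ therefore attains its maximum over $U$ on a compact set. But $\kappa(B)=0<\eta=\kappa(A+\eta/t)$. Lemma 6, with the two domes exchanged, gives a $B$-visible point. There is none. ∎

**The cusps are congruent.** Each $k_i$ has a corner at $p_i$ for at most one parameter $s_i$. By Lemma 8 and symmetry, $\theta_1=\theta_2$ away from $s_1,s_2$.

Every support line of $K_i$ contains an extreme point, and the extreme points lie in the countable set $X_i$. So all the turning of $k_i$ occurs at corners, and $k_2'/k_1'$ is locally constant away from $s_1,s_2$. If there are two distinct exceptional parameters, let $u,u'$ be the values of this ratio on the two arcs between them. Then
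$$0=\oint k_2'=\pm(u-u')\bigl(k_1(s_2)-k_1(s_1)\bigr).$$
A corner is visited only once, so $u=u'$. In every case $k_1$ and $k_2$ differ by a rigid motion. Thus $F_2=g_vF_1$ near $v$, for an orientation-preserving isometry $g_v$ of $\mathbb H^3$.

**The congruences agree.** If $k_1(s)$ is an extreme point of $K_1$, then $k_2(s)$ is one of $K_2$. The whole vertical lines over them lie in the domes. They are the images of one geodesic $e$ of $\Sigma$, and $F_2=g_vF_1$ along $e$.

If $e$ ends at another vertex $w$, call $w$ a *neighbour* of $v$. Then $g_w^{-1}g_v$ is a rotation about $F_1(e)$. Both $g_v$ and $g_w$ carry the outer normals of $C_1$ along $F_1(e)$ onto those of $C_2$ along $F_2(e)$. These normals form a point or a proper arc of a circle, so the rotation is trivial and $g_v=g_w$.

Return to the original plane containing $V_1$. For vertices $v\neq w$, the disk $\{|z-w|<|v-w|\}$ becomes an open half-plane in the cusp chart at $v$. It meets $K_1$, so it contains an extreme point of $K_1$. Hence $v$ has a neighbour closer to $w$. By discreteness, finitely many such steps reach $w$. So all the $g_v$ equal one isometry $g$, and $gV_1=V_2$.

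If $V$ is infinite, then $g\infty=\infty$ by continuity. If $V$ is finite, take a corner $v$ of the Euclidean hull of $V_1$. Then $p_1$ is an extreme point of $K_1$, so $g\infty\in X_2\setminus V_2=\{\infty\}$.

Thus $gX_1=X_2$. The isometries $gF_1,F_2:\Sigma\to\partial C_2$ induce the same orientation and agree near a vertex, so they are equal. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

The end of $\Sigma=S\setminus V$ at a vertex is complete and has finite area, so it is a cusp. For the sphere, the theorem is Rivin's. Let $S$ be a plane.

**Step 1: finite polyhedra.** Fix a closed horodisk neighbourhood of a vertex $v_0$, bounded by a horocycle of length $\ell\le1$, and a point $x_0$ on this horocycle.

Exhaust $S$ by finite unions of closed triangles that contain the horodisk in their interiors. Add the bounded complementary components to each, and take the component of the interior containing $v_0$. This gives an exhaustion by open disks $S_n$. The closure $\Sigma_n$ of $S_n\setminus V$ in $\Sigma$ has geodesic boundary, and its double is a complete punctured sphere of finite area. By Rivin's theorem we may identify the double with $\partial C_n$, where $C_n=C(X_n)$ and $X_n$ is finite. Let $F_n:\Sigma_n\to\mathbb H^3$ be the resulting map.

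By Theorem 2, the involution of the double is induced by an isometry of $\mathbb H^3$. This isometry reverses orientation and fixes $F_n(\partial\Sigma_n)$. So it is the reflection in a plane $P_n\supset F_n(\partial\Sigma_n)$. The retraction $r_n$ to $\partial C_n$ commutes with it, and so maps $P_n\setminus C_n$ into $\partial\Sigma_n$.

Let $G_n:\mathbb H^3\setminus C_n\to\Sigma$ be $r_n$ followed by the folding of the double onto $\Sigma_n$. It does not increase lengths.

Put $v_0$ at $\infty$, give its convex set $K_n$ perimeter $\ell$, and arrange $F_n(x_0)=(0,1)$. Then $K_n\subset\{|z|\le1/2\}$ and $\operatorname{diam}K_n\ge\ell/\pi$. The map $G_n$ takes the loop $L=\{|z|=1,\ t=1\}$ once round the cusp $v_0$, within bounded distance of $x_0$.

**Step 2: the limit is a dome.** Pass to a subsequence along which $X_n\to X'$ and $\overline{P_n}\to P$ in the Hausdorff sense in the closed ball. Then $|X'|\geq3$, and $P$ is a closed plane or an ideal point.

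Let $W$ be the component of $\hat{\mathbb C}\setminus X'$ containing the unit circle. Put $X=\hat{\mathbb C}\setminus W$, $C=C(X)$ and $N=\mathbb H^3\setminus C$. The complement of $C(X')$ is the union of the open half-spaces over open round disks missing $X'$. Two such half-spaces meet exactly when their disks do. So $N$ is the component of this complement containing $L$.

Since $\Sigma$ is complete, the Arzelà–Ascoli theorem gives locally uniform subsequential limits
$$F_n\to F:\Sigma\to\mathbb H^3,\qquad G_n\to G:N\to\Sigma .$$
Neither limit increases lengths.

Let $Z\subset N$ be compact and connected, with $L\subset Z$. For large $n$, the sets $G_n(Z)$ lie in a fixed compact set and so miss $\partial\Sigma_n$. Then $Z$ misses $P_n$, and $F_nG_n=r_n$ on $Z$. In the limit,
$$N\cap P=\varnothing,\qquad FG=r\ \text{ on }N.\tag{3}$$
By (D2), $G$ extends continuously to the dome $\partial C$ without increasing lengths. There $FG$ is the natural map $\partial C\to\mathbb H^3$.

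We claim that $G$ is injective on $\partial C$. This is clear unless $C$ is flat. In that case $G$ is injective on each open sheet, and so is open there by invariance of domain. Hence the relative interior points of $C$ whose two copies have the same image form an open and closed set. If this set were nonempty, $G|_{\partial C}$ would factor through the contractible set $C$. Since $L$ is homotopic to $r(L)$, the loop $G(L)$ would be null-homotopic. But it goes once round a cusp. This proves the claim.

So $G|_{\partial C}$ is an open embedding with inverse $F$, and neither map increases lengths. It is therefore a local isometry, and it is onto because $\partial C$ is complete. Thus $F$ is an isometry $\Sigma\to\partial C$.

The horocycles about a vertex map to nested Jordan curves in the sphere $\partial C\cup X$, with diameters tending to $0$ in the Klein ball. They shrink to an isolated point of $X$. So $F$ extends to an embedding of the plane $S$ in this sphere. The complement of its image is a connected compact set $E$, and $X=F(V)\sqcup E$.

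Put $\Omega=\hat{\mathbb C}\setminus E=W\cup F(V)$. If $E$ is a point, move it to $\infty$ and we are done. Otherwise we show that $\Omega$ is a round disk.

**Step 3: an area bound.** Let $t_n$ and $t$ be the heights of $F_n$ and $F$. Integrals are taken with respect to hyperbolic area. For $\zeta\in\mathbb C$ and $R>0$ we claim that
$$\int_{|F_n-\zeta|<R}t_n^2\le16\pi R^2,\qquad \int_{|F-\zeta|<R}t^2\le16\pi R^2.\tag{4}$$

Let $o=(\zeta,R)\in\mathbb H^3$. Send each point $y$ of an open face of $\partial C_n$ to the end of its outer normal ray, which is represented by the null vector $y+\nu$. This is an injective map to the visual unit sphere at $o$. It multiplies lengths by
$$\frac1{|\langle o,y+\nu\rangle|}\ge\frac1{2\cosh d(o,y)}.$$
If $|y-\zeta|<R$, then $\cosh d(o,y)=(|y-\zeta|^2+R^2)/(2t_nR)\le R/t_n$. Since the sphere has area $4\pi$, the first bound follows. Fatou's lemma gives the second.

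**Step 4: roundness.** We claim that $\partial\Omega\subset P$. Suppose $\zeta\in\partial\Omega\setminus P$. Choose $\delta>0$ so that $E\not\subset\{|z-\zeta|\le\delta\}$ and, for large $n$, the plane $P_n$ misses the Euclidean $3\delta$-ball about $\zeta$.

Put $\rho=|F-\zeta|$, so that $|\nabla\rho|\le t$. Fix an integer $j\geq1$ and let $I=[2^{-j}\delta,\delta]$. The dome is connected and accumulates at $\zeta$ and $\infty$. So there is a compact path in $\Sigma$ on which $\rho$ takes every value in $I$. Take $n$ so large that this path lies in $\Sigma_n$ and $|F_n-F|<\delta$ on it. Let $u=t_n$ on $\{|F_n-\zeta|<3\delta\}\subset\Sigma_n$, and $u=0$ elsewhere.

For $R\in I$, the hemisphere of radius $R$ about $\zeta$ is a hyperbolic plane separating the points $\zeta$ and $\infty$ of $X$. So it cuts the convex surface $\partial C\cup X$ in a Jordan curve. This curve meets our path, and it meets the connected set $E$. For all but countably many $R$ it misses $F(V)$.

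Follow it from the path towards $E$ until it first hits $\partial\Sigma_n$. The image of this arc under $F_n$ starts within $2\delta$ of $\zeta$ and ends on $P_n$. Hence $\int_{\rho=R}u\,ds\ge\delta$.

Integrate this against $dR/R$. The coarea formula, Cauchy–Schwarz, and (4) applied to $u$ and to $j$ dyadic shells give
$$j\delta\log2\le\int_{\rho\in I}\frac{ut}{\rho}\le\Bigl(\int u^2\Bigr)^{1/2}\Bigl(\int_{\rho\in I}\frac{t^2}{\rho^2}\Bigr)^{1/2}\le(144\pi\delta^2)^{1/2}(64\pi j)^{1/2}.$$
This is false for large $j$, and the claim follows.

As $\partial\Omega$ has more than one point, $P$ is a plane. By (3), its boundary circle misses $W$, and hence also misses the isolated points $F(V)$. So the domain $\Omega$ lies in one of the two disks bounded by this circle and has no boundary point inside that disk. It therefore equals the disk. ∎

## 6. Completeness and sharpness

**Lemma 9.** *In cases (i)–(iii) of Theorem 1, the metric $d^*$ is complete.*

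*Proof.* Describe a point of an ideal triangle by its projection $\xi$ to the background geometry and a height $h$. In the three cases, $h$ is the distance to the plane over $\partial\mathbb D$, the function $-\log t$, and the distance to the centre of the ball. The metric of $\mathbb H^3$ is $dh^2+w(h)^2|d\xi|^2$, with $w$ as in the table. The gluings preserve $h$, so $h$ is a $1$-Lipschitz function on $(S\setminus V,d^*)$.

Let the triangle have circumradius $R$, and let $\rho$ be the distance from $\xi$ to the circumcentre. The equation of the plane over the circumcircle gives a lower bound for $R-\rho$.

| Geometry | $w(h)$ | Equation of the plane | Consequence |
|---|---|---|---|
| $\mathbb H^2$ | $\cosh h$ | $\tanh h=\cosh\rho/\cosh R$ | $R-\rho\ge\log\coth h$ |
| $\mathbb E^2$ | $e^h$ | $e^{-2h}=R^2-\rho^2$ | $R-\rho\ge e^{-2h}/(2R)$ |
| $\mathbb S^2$ | $\sinh h$ | $\tanh h=\cos R/\cos\rho$ | $R-\rho\ge(\coth h-1)\cos R$ |

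Consider a path of finite $d^*$-length. On it $h$ is bounded, and in the spherical case $\tanh h\ge\cos R$ is bounded away from $0$. So $w$ is bounded away from $0$, and the path has finite $d$-length.

By the last column and the hypotheses, $R-\rho\ge\varepsilon>0$ along the path. Thus each of its points is the centre of an empty disk of radius $\varepsilon$. A tail of $d$-length less than $\varepsilon/2$ lifts to the closed $\varepsilon/2$-disk about its starting point. So the path stays in a compact subset of $S\setminus V$. ∎

**Example.** Let $S$ be the universal cover of $\mathbb C\setminus\{0\}$, with the lift of either the Euclidean or the spherical metric. Take the vertices
$$\log z=k+in\pi/2,\qquad k,n\in\mathbb Z,\quad |k|>|n|,$$
on the rays $L_n=\{\arg z=n\pi/2\}$.

For $n\ge0$, join the vertices of $L_n$ and $L_{n+1}$ with equal $k$ by geodesics. Also join $k=\pm(n+1)$ on $L_n$ to $k=\pm(n+2)$ on $L_{n+1}$. Reflect this pattern for negative arguments. Each quadrant is convex in both metrics. It is cut into a central quadrilateral $Q_n$, quadrilaterals with parameters $k,k+1$ on both rays, and two triangles, each having three corners of such a quadrilateral.

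In each quadrilateral, the two moduli on one ray have the same product as the two on the other. So every polygon is inscribed in a circle that meets each of the two rays twice. The closed disk meets the two axes only in the resulting chords, whose interiors contain no vertex. In particular it misses $0$ and $\infty$, so its spherical radius is less than $\pi/2$, and it lifts to a compact circumdisk with empty interior. Adding diagonals makes $S$ polyhedral in both geometries.

The side of $Q_n$ on $L_n$ corresponds to the line of $\mathbb H^3$ with ends $i^ne^{\pm(n+1)}$. This line contains a point $y_n$ within distance $O(e^{-n})$ of $(0,1)$. The segment $[y_n,y_{n+1}]$ lies in the ideal quadrilateral over $Q_n$. These segments form a path of finite $d^*$-length that leaves every compact set. So $d^*$ is incomplete in both geometries.

## 7. Proof of Theorem 1

By (D2), the map $r:\Omega\to D(\Omega,V)$ is proper and onto, with points or arcs as fibres. It commutes with the Möbius symmetries of $(\Omega,V)$, and a homeomorphism of an arc has a fixed point. So a group of such symmetries acts freely and properly discontinuously on $\Omega$ if and only if it does so on $D(\Omega,V)$.

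**(i)–(iii).** Lift the triangulation and $d^*$ to the universal cover of $S$. By Lemma 9 and Theorem 3, the cover is isomorphic to some $D(\Omega,V')$. By Theorem 2, the deck group is induced by a group $\Gamma$ of Möbius symmetries of $(\Omega,V')$. It acts freely and properly discontinuously on $\Omega$.

This action preserves a complete metric of constant curvature. Indeed, Möbius symmetries of $\mathbb D$ are hyperbolic isometries, and a similarity of $\mathbb C$ without a fixed point is an isometry. For $\hat{\mathbb C}$, the group is finite, so it fixes a point of $\mathbb H^3$ and preserves the visual metric there. Hence $(\Omega,V')/\Gamma$ is a standard model discrete conformal to $(S,V,d)$.

The hyperbolic metric of a standard model is complete by Thurston's theorem. So the example in §6 shows that neither bound can be omitted.

**(iv).** An isomorphism $D(\Omega_1,V_1)/\Gamma_1\to D(\Omega_2,V_2)/\Gamma_2$ lifts to the universal covers $D(\Omega_i,V_i)$. By Theorem 2 the lift is induced by a Möbius transformation $g$, and uniqueness gives $g\Gamma_1g^{-1}=\Gamma_2$. So $g$ descends to the standard models.

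Conversely, a Möbius transformation between standard models lifts to such a $g$. Its extension to $\mathbb H^3$ induces an isomorphism of the quotient domes. ∎

## References

[DW] S. Dai, T. Wu, *Rigidity of the Delaunay triangulations of the plane*, arXiv:2305.02609.

[EM] D. B. A. Epstein, A. Marden, *Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces*, London Math. Soc. Lecture Note Ser. 111 (1987), 113–253.

[F] F. Fillastre, *Polyhedral hyperbolic metrics on surfaces*, Geom. Dedicata 134 (2008), 177–196.

[GGLSW] X. Gu, R. Guo, F. Luo, J. Sun, T. Wu, *A discrete uniformization theorem for polyhedral surfaces II*, J. Differential Geom. 109 (2018), 431–466.

[GLSW] X. Gu, F. Luo, J. Sun, T. Wu, *A discrete uniformization theorem for polyhedral surfaces*, J. Differential Geom. 109 (2018), 223–256.

[LLR] F. Luo, Y. Luo, Z. Rao, *A rigidity theorem for convex sets in hyperbolic 3-space*, arXiv:2602.23558.

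[LLRZ] F. Luo, Y. Luo, Z. Rao, X. Zhao, *Discrete uniformization of polyhedral surfaces*, arXiv:2608.22491.

[LSW] F. Luo, J. Sun, T. Wu, *Discrete conformal geometry of polyhedral surfaces and its convergence*, Geom. Topol. 26 (2022); arXiv:2009.12706.

[LW] F. Luo, T. Wu, *The Koebe conjecture and the Weyl problem for convex surfaces in hyperbolic 3-space*, arXiv:1910.08001.

[R] I. Rivin, *Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space*, in Analysis, Algebra, and Computers in Mathematical Research (Luleå, 1992), Dekker, 1994, 275–291.

[Z] X. Zhao, *Rigidity theorems for the Weyl problem of convex surfaces in hyperbolic 3-space*, arXiv:2606.15402.
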